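\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{summary}{Summary of the results}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{vague}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\renewcommand{\lll}{\mathtt{l}}
\newcommand{\ppp}{\mathtt{p}}
\newcommand{\qqq}{\mathtt{q}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\www}{\mathtt{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
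\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Quasisymmetric rigidity of planar self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly separated self-affine sets are Cantor sets, and the Ahlfors regular ones of dimension less than one are all quasisymmetrically equivalent. We prove a Mostow-type rigidity theorem in dimension larger than one. Consider two dominated irreducible planar self-affine sets in this range whose projections along Furstenberg directions have interior. If they are quasisymmetrically equivalent, even locally, then an open piece of one is an affine image of an open piece of the other. The hypothesis on projections holds for all strongly separated choices of translations when the inverse matrices act on the Furstenberg directions without overlaps. It follows that the quasisymmetric type determines the generating maps up to affine conjugacy and countably many choices.
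\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Take invertible affine contractions $f_i(x)=A_ix+v_i$, $i\in\{1,\ldots,N\}$, of the plane, and let $X=\bigcup_i f_i(X)$ be their self-affine set. We assume the strong separation condition, which says that this union is disjoint. The size of $X$ is by now well understood. B\'ar\'any, Hochman, and Rapaport \cite{BHR} showed that its Hausdorff dimension is the affinity dimension under mild assumptions on the matrices, and this has been extended to higher dimensions \cite{LPZ} and to nonlinear maps \cite{LPTX}. The affinity dimension ignores the translations, so it cannot tell apart two sets with the same matrices.

B\'ar\'any, K\"aenm\"aki, and Yu \cite{BKY} studied finer invariants of dominated irreducible systems and found two regimes. Below dimension one, $X$ may be Ahlfors regular. Above dimension one it never is, and it has weak tangents resembling the product of a line and a Cantor set. Behind the search for such invariants lies a classification problem.

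\begin{vague}
When are two self-affine sets bi-Lipschitz, or quasisymmetrically, equivalent?
\end{vague}

For Cantor sets one expects a great deal of flexibility. By David and Semmes \cite[Chapter 15]{DS}, Ahlfors regular compact sets of dimension in $(0,1)$ are all quasisymmetrically equivalent. The bi-Lipschitz class of a strongly separated self-similar set depends only on the contraction ratios; see \cite{CP,FM}. For self-affine sets the known obstructions are numerical. They include the conformal Assouad dimension \cite{Mackay,BKR,AR} and, for carpets, the intermediate dimensions \cite{BanK}. Closest to our work is the theorem of K\"aenm\"aki, Ojala, and Rossi \cite{KOR} that quasisymmetric maps between horizontal carpets preserve dimension and are quasi-Lipschitz. Theorems that recover a fractal from its quasisymmetric type, such as that of Bonk and Merenkov \cite{BM}, use moduli of curve families, and a Cantor set contains no curves.

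\begin{vague}
Can the quasisymmetric type of a totally disconnected self-affine set remember the affine maps that generate it?
\end{vague}

\subsection{Main contributions}

We answer the second question affirmatively, and the first one locally for a large class of sets. The model case of a dominated irreducible system is a tuple of positive matrices with no common eigenvector. Its set $X_F$ of Furstenberg directions is the limit set of the inverse matrices on the projective line. We say that $X$ has \emph{solid projections} if its projection along each $V\in X_F$ has non-empty interior. This is weaker than the projection condition of \cite{BKR}, which asks the projections to be intervals. We call the matrices \emph{backward separated} if the sets $A_i^{-1}X_F$ are pairwise disjoint; conditions of this type appear in \cite{HL,Barany}. Two sets are \emph{locally equivalent} under a class of maps if such a map takes a non-empty relatively open subset of one onto a relatively open subset of the other.

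\begin{summary}
Among dominated irreducible planar self-affine sets with the strong separation condition and Hausdorff dimension larger than one,
\begin{enumerate}
\item two sets with solid projections are locally quasisymmetrically equivalent only if they are locally affinely equivalent,
\item backward separation implies solid projections, and holds on an open set of parameters whose dimensions fill $(1,2)$,
\item within the class of sets with solid projections, the quasisymmetric type determines the generating maps up to affine conjugacy and countably many choices.
\end{enumerate}
\end{summary}

Some irreducibility is necessary, since the translations of a carpet can be deformed without changing its bi-Lipschitz class; see Example \ref{ex:carpet}. Our first corollary is the local classification.

\begin{corollary}\label{cor:class}
If $X$ and $X'$ are dominated irreducible planar self-affine sets with the strong separation condition, solid projections, and Hausdorff dimension larger than one, then the following are equivalent:
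\begin{enumerate}
\item $X$ and $X'$ are locally quasisymmetrically equivalent,
\item $X$ and $X'$ are locally bi-Lipschitz equivalent,
\item $X$ and $X'$ are locally affinely equivalent.
\end{enumerate}
\end{corollary}

In the second corollary, strong separation is the only assumption that involves the translations.

\begin{corollary}\label{cor:backward}
If $X$ and $X'$ are dominated, backward separated planar self-affine sets with the strong separation condition and affinity dimension larger than one, then the three conditions of Corollary \ref{cor:class} are equivalent.
\end{corollary}

The third shows that sets with the same matrices, which all have the same Hausdorff dimension, are almost never quasisymmetrically equivalent.

\begin{corollary}\label{cor:count}
Fix a dominated, irreducible, backward separated tuple of $N$ matrices with affinity dimension larger than one. Among the translation vectors in $\R^{2N}$ that give strong separation, each local quasisymmetry class is contained in a countable union of three-dimensional subspaces.
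\end{corollary}

The proof has three parts. First, solid projections make a deep cylinder behave like a curve, and we deduce that quasisymmetric maps respect cylinders and their shapes. This is a discrete relative of the rigidity of maps preserving parallel fibers \cite{LX,KOR}. Second, after blowing up, the map preserves a natural measure exactly. This device goes back to Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}. It yields identities between projected measures of the two sets, in uncountably many directions. Third, we differentiate these identities with respect to the direction. Either an affine map appears, or the projected measures have locally constant densities. We exclude the latter by a moment argument in the spirit of support theorems for Radon transforms \cite{Strichartz,BQ}.

That backward separation gives solid projections is an auxiliary result, proved by a cancellation argument modelled on that of Dolgopyat \cite{Dolgopyat}. Littlewood--Paley estimates have recently been used to prove absolute continuity of projections \cite{ARW,JS}; we need such estimates in the supremum norm.

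\subsection{Open problems}

We have not removed the hypothesis on projections in general. It is the only gap between Corollary \ref{cor:class} and a local classification of all dominated irreducible sets of dimension larger than one.

\begin{question}
Does every dominated irreducible planar self-affine set with the strong separation condition and dimension larger than one have solid projections?
\end{question}

Below dimension one, the Ahlfors regular sets are flexible. By \cite{BKY}, all the others have Assouad dimension at least one.

\begin{question}
Is there any quasisymmetric or bi-Lipschitz rigidity for the sets of dimension less than one that are not Ahlfors regular?
\end{question}

Section \ref{sec:prelim} collects background, and Section \ref{sec:main} states the theorems and derives the corollaries. Sections \ref{sec:cyl}--\ref{sec:rigid} contain the three parts of the rigidity proof. Section \ref{sec:solid}, which is independent of them, treats backward separation.

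\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the systems and the quasisymmetric map under discussion. We write $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. Subscripts indicate further dependence. For an interval $J$, $cJ$ is the concentric interval of length $c|J|$.

\subsection{Quasisymmetric maps}

A homeomorphism $g\colon O\to O'$ between planar sets is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{|g(x)-g(x_1)|}{|g(x)-g(x_2)|}\le\eta\Bigl(\frac{|x-x_1|}{|x-x_2|}\Bigr)
\]
for all distinct $x,x_1,x_2\in O$. The inverse is then quasisymmetric. By \cite[Proposition 10.8]{Heinonen}, bounded sets $B_1\subset B_2\subset O$ of positive diameter satisfy
\begin{equation}\label{eq:qs}
\frac{1}{2\eta(\diam B_2/\diam B_1)}\le\frac{\diam g(B_1)}{\diam g(B_2)}\le\eta\Bigl(\frac{2\diam B_1}{\diam B_2}\Bigr).
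\end{equation}
In particular, intersecting sets of comparable diameter have images of comparable diameter.

\subsection{Domination}

Let $N\ge2$. For a word $\iii=i_1\cdots i_n$, let $f_\iii=f_{i_1}\circ\cdots\circ f_{i_n}$, and let $A_\iii$ be its linear part, with singular values $a(\iii)\ge b(\iii)$. Appending a letter multiplies each of these by a factor in a fixed compact subset of $(0,1)$. The system is \emph{irreducible} if the matrices have no common invariant line. It is \emph{dominated} if $b(\iii)\le C\tau^{|\iii|}a(\iii)$ for some $C$ and $\tau<1$.

We recall some facts on dominated systems from \cite[\S2.4]{BKY}. There is a proper finite union $\mathcal C$ of closed projective intervals that each $A_i$ maps into its interior. The set
\[
X_F=\bigcap_n\bigcup_{|\iii|=n}A_\iii^{-1}\overline{\mathbb{RP}^1\setminus\mathcal C}
\]
is compact, disjoint from $\mathcal C$, and equal to $\bigcup_iA_i^{-1}X_F$. It is perfect unless it is a singleton, and it is not a singleton for irreducible or backward separated systems. Let $\LL$ be the set of non-constant affine functions $\ell\colon\R^2\to\R$ whose level lines have direction in $X_F$, and let $\|\ell\|$ be the norm of the linear part. For $\ell\in\LL$ we have $\ell\circ f_\iii\in\LL$ and
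\begin{equation}\label{eq:norm}
\|\ell\circ f_\iii\|\approx a(\iii)\|\ell\|.
\end{equation}
Hence $a(\iii\jjj)\approx a(\iii)a(\jjj)$ and, taking determinants, $b(\iii\jjj)\approx b(\iii)b(\jjj)$.

Fix linear coordinates $(t,y)$ with $\ker t\in X_F$ and $\ker y\notin X_F$. Put $\ell_\theta=t+\theta y$, and let $\Theta$ be the compact set of $\theta$ for which $\ell_\theta\in\LL$. For $\theta\in\Theta$ write
\[
\ell_\theta\circ f_\iii=\lambda_\iii(\theta)\ell_{\phi_\iii(\theta)}+\text{constant}.
\]
Here $\lambda_\iii$ is an affine function of $\theta$ with coefficients $O(a(\iii))$, and $|\lambda_\iii|\approx a(\iii)$ on $\Theta$. Moreover, $\phi_{\iii\jjj}=\phi_\jjj\circ\phi_\iii$ and $\Theta=\bigcup_i\phi_i(\Theta)$. Taking wedge products gives
\begin{equation}\label{eq:phi}
|\phi_\iii(\theta)-\phi_\iii(\tilde\theta)|=\frac{|\det A_\iii|\,|\theta-\tilde\theta|}{|\lambda_\iii(\theta)\lambda_\iii(\tilde\theta)|}\approx\frac{b(\iii)}{a(\iii)}|\theta-\tilde\theta|.
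\end{equation}
So for each $\theta\in\Theta$ there are words $\www_n$ of length $n$ such that $\phi_{\www_n}(\Theta)$ shrinks to $\theta$.

\subsection{Self-affine set}

From now on $X$ is dominated and strongly separated. We call $X_\iii=f_\iii(X)$ a \emph{cylinder} and identify points of $X$ with infinite words. If $x_1\wedge x_2$ is the longest common prefix, then $\beta(x_1,x_2)=b(x_1\wedge x_2)$ defines an ultrametric whose balls are the cylinders.

\begin{lemma}\label{lem:metric}
For all $x_1,x_2\in X$ we have $|x_1-x_2|\approx|t(x_1)-t(x_2)|+\beta(x_1,x_2)$.
\end{lemma}

\begin{proof}
Let $\iii=x_1\wedge x_2$. By strong separation, $x_1-x_2=A_\iii w$ with $|w|\approx1$. Split $w=w_1+w_2$ orthogonally, with $t(A_\iii w_2)=0$. By \eqref{eq:norm}, $|A_\iii w_1|\approx a(\iii)|w_1|\approx|t(A_\iii w)|$. Comparing areas then gives $|A_\iii w_2|\approx b(\iii)|w_2|$. This proves the upper bound. The lower bound follows from $|A_\iii w|\ge b(\iii)|w|$.
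\end{proof}

A word $\iii$ \emph{covers} an interval $J$ if $J\subset t(X_\iii)$, and \emph{misses} $J$ if $J\cap t(X_\iii)=\emptyset$.

\begin{lemma}\label{lem:cover}
Suppose that $X$ has solid projections.
\begin{enumerate}
\item Every word $\iii$ covers an interval of length $\approx a(\iii)$. In particular, $\diam X_\iii\approx\diam t(X_\iii)\approx a(\iii)$.
\item If $\iii$ covers $J$, then some extension $\kkk$ of $\iii$ has $t(X_\kkk)\subset\frac13J$ and $a(\kkk)\approx|J|$.
\item If $D\in\mathbb N$ and $|J_0|\ge ca(\iii)$, then there is an interval $J\subset J_0$ with $|J|\gtrsim_{c,D}a(\iii)$ such that each word $\iii\vvv$ with $|\vvv|=D$ either covers or misses $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{\theta:\ell_\theta(X)\supset I\}$, with $I$ a rational interval, are closed and cover $\Theta$. By Baire's theorem, one of them contains some $\phi_\www(\Theta)$. So $\iii\www$ covers an interval of length $\approx a(\iii)$, which proves (1).

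For (2), take a point of $X_\iii$ over the midpoint of $J$ and its shortest prefix $\kkk$ with $t(X_\kkk)\subset\frac13J$.

For (3), we treat the $N^D$ words in turn. If the current word misses the middle third of the current interval $I$, we pass to that third. Otherwise it has an extension $\kkk$ with $t(X_\kkk)\subset I$ and $a(\kkk)\gtrsim\min\{|I|,a(\iii\vvv)\}$. We then pass to the interval that (1) provides for $\kkk$.
\end{proof}

\subsection{Natural measures}

Let $s$ be the affinity dimension. Strong separation gives $s\le2$. If $X_F$ is not a singleton, then $s=\dimh(X)$ by \cite{BHR}; see \cite[\S2.6]{BKY}. Assume that $s>1$. Then $s$ is the zero of the pressure
\[
\lim_{n\to\infty}\frac1n\log\sum_{|\iii|=n}a(\iii)b(\iii)^{s-1}.
\]
For $x=i_1i_2\cdots$, let $E(x)$ be a unit vector spanning $\bigcap_nA_{i_1\cdots i_n}\mathcal C$. This line depends H\"older continuously on the word and is uniformly transverse to $X_F$. Moreover, $A_iE(x)$ is parallel to $E(f_i(x))$, and $|A_\iii E(x)|\approx a(\iii)$. By Ruelle's theorem \cite[Theorem 1.7]{Bowen}, there is a probability measure $\mu$ on $X$ with
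\[
\mu(f_i(B))=|\det A_i|^{s-1}\int_B|A_iE(x)|^{2-s}\dd\mu(x)
\]
for all Borel sets $B\subset X$. For an affine function $\ell$ with linear part $D\ell$, define $\mathrm d\mu_\ell=|D\ell(E(x))|^{2-s}\dd\mu(x)$. Then
\begin{equation}\label{eq:cov}
\mu_\ell(f_\iii(B))=|\det A_\iii|^{s-1}\mu_{\ell\circ f_\iii}(B).
\end{equation}
For $\ell\in\LL$ the density of $\mu_\ell$ is $\approx\|\ell\|^{2-s}$, and it depends smoothly on $\ell$ near $\LL$. In particular,
\begin{equation}\label{eq:mass}
\mu_t(X_\iii)\approx a(\iii)b(\iii)^{s-1}.
\end{equation}
We write $\mu_\theta=\mu_{\ell_\theta}$ and $\rho_\theta=(\ell_\theta)_*\mu_\theta$.

\section{Main results}\label{sec:main}

The following theorem is the main result of the paper. It is proved in Sections \ref{sec:cyl}--\ref{sec:rigid}. Objects attached to $X'$ carry a prime.

\begin{theorem}\label{thm:rigid}
Let $X$ and $X'$ be dominated planar self-affine sets with the strong separation condition, solid projections, and Hausdorff dimension larger than one. Suppose that $X_F$ and $X'_F$ are not singletons. If $X$ and $X'$ are locally quasisymmetrically equivalent, then there are an invertible affine map $M$ and a word $\lll$ such that
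\[
X'_\lll\subset M(X)\subset X'.
\]
\end{theorem}

The map $M$ comes from blowing up the given quasisymmetric map. We do not claim that the latter is itself affine anywhere. The next theorem is proved in Section \ref{sec:solid}.

\begin{theorem}\label{thm:solid}
If $X$ is a dominated, backward separated planar self-affine set with the strong separation condition and $s>1$, then $\rho_\theta$ has a H\"older continuous density for every $\theta\in\Theta$. In particular, $X$ has solid projections.
\end{theorem}

\begin{example}
Let $\frac12<p<1$ and $0<q<p/2$, and let $u>0$ be small. Consider the maps
\[
f_\pm(x^1,x^2)=(px^1\pm ux^2,\;qx^2\pm1).
\]
They are dominated, and the second coordinate gives strong separation. They act on the functionals $x^1+\theta x^2$ by $\theta\mapsto(q\theta\pm u)/p$, so they are backward separated. The dimension is $1+\log(2p)/\log(1/q)$, which takes every value in $(1,2)$. The hypotheses of Theorem \ref{thm:solid} persist under small perturbations of all the coefficients, and a typical perturbation is irreducible.
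\end{example}

Local affine equivalence leaves very little freedom.

\begin{lemma}\label{lem:count}
Let $X$ be a strongly separated planar self-affine set not contained in a line. Up to affine conjugacy, only countably many strongly separated systems generate a set that is locally affinely equivalent to $X$.
\end{lemma}

\begin{proof}
If $X'$ is such a set, then some affine map $P$ takes $X'$ onto a clopen subset $Z$ of $X$. Each $P\circ f'_j\circ P^{-1}$ maps $Z$ onto another clopen subset of $X$, and there are only countably many clopen subsets. The affine maps of $Z$ onto a given set, if there are any, form a coset of the group of affine symmetries of $Z$. This is a compact Lie group. It is finite, because $Z$ is totally disconnected and not contained in a line.
\end{proof}

\begin{example}\label{ex:carpet}
Let $0<q<\frac14$. Consider the four maps $(t,y)\mapsto((t+j)/2,\,qy+v_{jk})$, $j,k\in\{0,1\}$, with the numbers $v_{jk}$ chosen to give strong separation. These carpets satisfy all the hypotheses of Theorem \ref{thm:rigid}, except that $X_F$ is a singleton. By Lemma \ref{lem:metric}, identifying points with the same word is a bi-Lipschitz map between any two of them. By Lemma \ref{lem:count}, almost no two are locally affinely equivalent.
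\end{example}

We now derive the corollaries.

\begin{proof}[Proof of Corollaries \ref{cor:class} and \ref{cor:backward}]
The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (1) are trivial. In Theorem \ref{thm:rigid} the set $M^{-1}(X'_\lll)$ is clopen in $X$, so (1) implies (3). Under backward separation, Theorem \ref{thm:solid} supplies the solid projections.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By Corollary \ref{cor:backward} and Lemma \ref{lem:count}, each class meets only countably many conjugacy classes. The linear part of a conjugacy between two of our systems commutes with every $A_i$. By domination, $A_1$ has distinct real eigenvalues, so this linear part is diagonalizable. By irreducibility it is scalar. Thus the conjugacy is $x\mapsto cx+w$, and it sends $(v_i)_i$ to $(cv_i+w-A_iw)_i$.
\end{proof}

\section{Quasisymmetric images of cylinders}\label{sec:cyl}

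In this section we show that a quasisymmetric map sends a definite part of each cylinder into a cylinder of the same shape. The idea is that a cylinder contains two long parallel chains of points, and two such chains cannot be mapped quasisymmetrically into a line. This pins down the width of the image along the whole length of the chains.

Until the end of Section \ref{sec:rigid}, $X$ and $X'$ are as in Theorem \ref{thm:rigid}. After a restriction, we have a quasisymmetric homeomorphism $g\colon O\to O'$ between clopen subsets of $X$ and $X'$. A word $\iii$ is \emph{long} if $X_\iii\subset O$ and $|\iii|$ exceeds a sufficiently large constant. We put
\[
\Lambda(\iii)=\frac{\diam g(X_\iii)}{a(\iii)}.
\]
Everything in this section also applies to $g^{-1}$.

\begin{lemma}\label{lem:strip}
Let $\iii$ be long, and write $a,b,\Lambda$ for $a(\iii),b(\iii),\Lambda(\iii)$. There are an interval $J$ of length $\approx a$ covered by $\iii$ and a word $\jjj$ with $b'(\jjj)\approx\Lambda b$ such that the set $Z=X_\iii\cap t^{-1}(J)$ satisfies $g(Z)\subset X'_\jjj$ and the following.
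\begin{enumerate}
\item If $x_1,x_2\in Z$, then $|g(x_1)-g(x_2)|+\Lambda b\approx\Lambda(|x_1-x_2|+b)$.
\item For $x\in Z$ and $\tilde x\in O$, consider the ratios $|x-\tilde x|/b$ and $|g(x)-g(\tilde x)|/(\Lambda b)$. An upper bound for either gives an upper bound for the other, and the same holds for positive lower bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s>1$, we have $\sum_{|\uuu|=D}a(\uuu)\to\infty$. Hence, for a fixed large $D$, the intervals that Lemma \ref{lem:cover}(1) provides for the words $\iii\uuu$, $|\uuu|=D$, have total length at least $2\diam t(X_\iii)$. Two of them overlap in an interval of length $\gtrsim a$.

Let $\eps>0$. By Lemma \ref{lem:cover}(3), these two words have extensions $\iii_1,\iii_2$ with $b(\iii_k)\le\eps b$ that cover a common interval $J$ of length $\gtrsim_\eps a$. Choose maps $\gamma_k\colon J\to X_{\iii_k}$ with $t(\gamma_k(\tau))=\tau$. By Lemma \ref{lem:metric}, with constants independent of $\eps$,
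\[
|\gamma_1(\sigma)-\gamma_2(\tau)|\approx|\sigma-\tau|+b,\qquad|\sigma-\tau|\lesssim|\gamma_k(\sigma)-\gamma_k(\tau)|\lesssim|\sigma-\tau|+\eps b.
\]
Put $\Gamma_k=g\circ\gamma_k$ and $r(\tau)=|\Gamma_1(\tau)-\Gamma_2(\tau)|$. Let $H$ be large and suppose that $I=[\tau,\tau+Hb]\subset J$. Quasisymmetry and \eqref{eq:qs} give, for $\sigma,\tilde\sigma\in I$,
\begin{align}
|\Gamma_1(\sigma)-\Gamma_2(\tilde\sigma)|&\ge c_Hr(\tau),\label{eq:a}\\
|\Gamma_k(\sigma)-\Gamma_k(\tilde\sigma)|&\le\delta r(\tau)\quad\text{if }|\sigma-\tilde\sigma|\le\eps b,\label{eq:b}\\
r(\tau)+r(\tau+Hb)&\le2\eta(C/H)\,|\Gamma_1(\tau)-\Gamma_1(\tau+Hb)|.\label{eq:c}
\end{align}
Here $c_H>0$ does not depend on $\eps$, and $\delta\to0$ as $\eps\to0$ with $H$ fixed. By \eqref{eq:b} and the ultrametric inequality, each $\Gamma_k(I)$ has $\beta'$-diameter $\lesssim\delta r(\tau)$.

We claim that
\begin{equation}\label{eq:rung}
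\beta'(\Gamma_1(\tau),\Gamma_2(\tau))\ge cr(\tau),
\end{equation}
provided that $H$ is large, $c$ is small compared with $c_H$, and $\delta$ is small compared with $c$. Suppose not. By \eqref{eq:a} and Lemma \ref{lem:metric}, the sets $t'(\Gamma_1(I))$ and $t'(\Gamma_2(I))$ are then at distance $\gtrsim c_Hr(\tau)$. By \eqref{eq:b}, each is $O(\delta r(\tau))$-dense in its convex hull. So some $z\in\R$ separates them, and $|t'(\Gamma_1(\sigma))-z|\lesssim r(\sigma)$ for all $\sigma\in I$. It follows that
\[
|\Gamma_1(\tau)-\Gamma_1(\tau+Hb)|\lesssim r(\tau)+r(\tau+Hb)
\]
with a constant independent of $H$. This contradicts \eqref{eq:c} and proves \eqref{eq:rung}. We now fix $H$, $c$, and $\eps$.

The $\beta'$-diameters of $\Gamma_1(I)$ and $\Gamma_2(I)$ are smaller than the left-hand side of \eqref{eq:rung}. Therefore the word $\Gamma_1(\sigma)\wedge\Gamma_2(\sigma)$ is constant on $I$. Remove from $J$ its last $Hb$ units; since $\iii$ is long, we still have $|J|\approx a$. Then this word is a single word $\jjj_0$ on all of $J$, and $r(\tau)\approx r:=b'(\jjj_0)$ throughout $J$.

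Let $x\in Z$. One of the points $\gamma_k(t(x))$ is at distance $\approx b$ from $x$, and by \eqref{eq:qs} its image is at distance $\approx r$ from $g(x)$. Quasisymmetry now gives (2) with $r$ in place of $\Lambda b$. It also shows that $g(Z)$ lies within $O(r)$ of $X'_{\jjj_0}$. So $g(Z)\subset X'_\jjj$ for a prefix $\jjj$ of $\jjj_0$ with $b'(\jjj)\approx r$.

Finally, let $x_1,x_2\in Z$ and $|t(x_1)-t(x_2)|=nb$. Moving from $x_1$ to $x_2$ in steps of size $O(b)$ gives $|g(x_1)-g(x_2)|\lesssim(n+1)r$. By (2) and Lemma \ref{lem:metric}, there is $C_1$ such that points of $Z$ whose $t$-values differ by at least $C_1b$ have images whose $t'$-values differ by at least $r$. If $n\ge2C_1$, then there are $n/C_1$ such points between $x_1$ and $x_2$. Their images lie within $O(|g(x_1)-g(x_2)|)$ of $g(x_1)$, so $|g(x_1)-g(x_2)|\gtrsim nr$. This proves (1) with $r/b$ in place of $\Lambda$. Since $\diam g(Z)\approx\diam g(X_\iii)$ by \eqref{eq:qs}, we have $r/b\approx\Lambda$.
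\end{proof}

We record a consequence of Lemma \ref{lem:strip}(1) and Lemma \ref{lem:metric}. If $Z_1\subset Z$ and $t(Z_1)$ is an interval of length $\approx a$, then
\begin{equation}\label{eq:dense}
t'(g(Z_1))\text{ is $O(\Lambda b)$-dense in an interval of length}\approx\Lambda a.
\end{equation}
In particular, $a'(\jjj)\gtrsim\Lambda a$. The next proposition gives the reverse inequality and describes the image exactly over a subinterval.

\begin{proposition}\label{prop:cyl}
There is $K$ with the following property. For every long $\iii$, with $a,b,\Lambda$ as above, there are words $\jjj,\uuu,\www$ with $|\uuu|,|\www|\le K$, an interval $J'$, and a union $W$ of cylinders $X'_{\jjj\vvv}$ with $|\vvv|\le K$, such that
\begin{enumerate}
\item $|g(x_1)-g(x_2)|+\Lambda b\approx\Lambda(|x_1-x_2|+b)$ for all $x_1,x_2\in X_{\iii\uuu}$,
\item $g(X_{\iii\uuu})\subset X'_\jjj$, where $a'(\jjj)\approx\Lambda a\approx|J'|$ and $b'(\jjj)\approx\Lambda b$,
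\item $g(X_{\iii\uuu})\cap t'^{-1}(J')=W\cap t'^{-1}(J')$,
\item $X'_{\jjj\www}\subset W$ and $t'(X'_{\jjj\www})\subset\frac13J'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ and $\jjj$ be as in Lemma \ref{lem:strip}. We first prove that $a'(\jjj)\lesssim\Lambda a$. Let $I'$ be the interval that \eqref{eq:dense} provides for $Z$, and pick $x\in Z$ with $t'(g(x))\in\frac13I'$. Let $\lll$ be the shortest prefix of $g(x)$ that extends $\jjj$ and has $t'(X'_\lll)\subset I'$. Then $a'(\lll)\approx\Lambda a$, and so $\diam g^{-1}(X'_\lll)\approx a$ by \eqref{eq:qs}.

Every point of $X'_\lll$ is within $O(\Lambda b)$ of $g(Z)$. By Lemma \ref{lem:strip}(2), $g^{-1}(X'_\lll)$ lies within $O(b)$ of $X_\iii$. Hence it lies in $X_\ppp$ for a prefix $\ppp$ of $\iii$ with $|\iii|-|\ppp|\lesssim1$. Lemma \ref{lem:strip} and \eqref{eq:dense}, applied to $g^{-1}$ and $\lll$, give a word $\kkk$ such that $X_\kkk$ meets $X_\ppp$ and
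\[
a(\kkk)\gtrsim a,\qquad b(\kkk)\approx b'(\lll)/\Lambda.
\]
The first inequality shows that $\kkk$ is either a prefix of $\ppp$ or an extension of $\ppp$ by boundedly many letters. Thus $b(\kkk)\gtrsim b$, which means that $b'(\lll)\gtrsim b'(\jjj)$. So $|\lll|-|\jjj|\lesssim1$ and $a'(\jjj)\approx a'(\lll)\approx\Lambda a$.

By Lemma \ref{lem:cover}(2), there is a word $\uuu$ of bounded length with $X_{\iii\uuu}\subset Z$. This gives (1) and the claims on $\jjj$ in (2). By Lemma \ref{lem:strip}(2), the distance from $g(X_{\iii\uuu})$ to the rest of $X'$ is at least $c\Lambda b$ for some $c\gtrsim1$. By Lemma \ref{lem:cover}(1) and \eqref{eq:dense}, $t'(g(X_{\iii\uuu}))$ is $O(\Lambda b)$-dense in an interval of length $\approx a'(\jjj)$. Apply Lemma \ref{lem:cover}(3) to $\jjj$, this interval, and a large fixed $D$, and call the resulting interval $J'$.

If $|\vvv|=D$ and $\jjj\vvv$ covers $J'$, then any two points of $X'_{\jjj\vvv}\cap t'^{-1}(J')$ are joined within this set by a chain with steps $\lesssim b'(\jjj\vvv)$. For large $D$ the steps are shorter than $c\Lambda b$. So this set either lies in $g(X_{\iii\uuu})$ or is disjoint from it. Let $W$ be the union of the cylinders of the first kind; then (3) holds. Since $|J'|$ is much larger than $\Lambda b$, the set $W$ is not empty, and Lemma \ref{lem:cover}(2) gives (4).
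\end{proof}

\section{Blow-ups of quasisymmetric maps}\label{sec:blow}

In this section we zoom in until $g$ is almost affine in the $t$-coordinate and almost preserves the natural measure. In the limit, Proposition \ref{prop:cyl}(3) turns into exact identities between projected measures.

Fix $D$ and let $\iii$ be long enough in terms of $D$. Let $\uuu$ and $\Lambda$ be as in Proposition \ref{prop:cyl}. If $\kkk=\iii\uuu\vvv$ and $|\vvv|\le D$, then $a(\kkk)$ is much larger than $b(\iii)$. Hence Proposition \ref{prop:cyl}(1) gives $\Lambda(\kkk)\approx\Lambda$. By Proposition \ref{prop:cyl} applied to $\kkk$, and by \eqref{eq:mass},
\begin{equation}\label{eq:lower}
\mu'_{t'}(g(X_\kkk))\gtrsim\Lambda^{s'}a(\kkk)b(\kkk)^{s'-1}.
\end{equation}
The implicit constants do not depend on $D$.

\begin{lemma}
We have $s=s'$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:lower} over $|\vvv|=D$ and compare with $\mu'_{t'}(X'_\jjj)\approx\Lambda^{s'}a(\iii)b(\iii)^{s'-1}$. This gives $\sum_{|\vvv|=D}a(\vvv)b(\vvv)^{s'-1}\lesssim1$ for all $D$, so $s'\ge s$. The reverse inequality follows by symmetry.
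\end{proof}

\begin{lemma}\label{lem:zoom}
For every large $n$ there are a word $\qqq$ of length at least $n$, numbers $\Lambda>0$ and $m\approx\Lambda^s$, and an affine function $\tau\colon\R\to\R$ whose slope has modulus $\approx\Lambda$, such that every word $\kkk=\qqq\www$ with $|\www|\le n$ satisfies
\begin{enumerate}
\item $\Lambda(\kkk)\approx\Lambda$,
\item $|t'\circ g-\tau\circ t|\le n^{-1}\Lambda a(\kkk)$ on $X_\kkk$,
\item $|\mu'_{t'}(g(X_\kkk))-m\mu_t(X_\kkk)|\le n^{-1}m\mu_t(X_\kkk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We descend from $\iii\uuu$ by a number of levels bounded in terms of $n$. Taking $\iii$ long enough, we may therefore assume that (1) and \eqref{eq:lower} hold for all words considered.

We begin with (3). The ratio $m(\kkk)=\mu'_{t'}(g(X_\kkk))/\mu_t(X_\kkk)$ is $\gtrsim\Lambda^s$ by \eqref{eq:lower}. By Proposition \ref{prop:cyl}(2), any word $\ppp$ has an extension by at most $K$ letters with ratio $\lesssim\Lambda^s$. Start from this extension, and let $\delta>0$. Whenever an extension by at most $n$ letters lowers the ratio by a factor $1-\delta$, move to it. After $O(1/\delta)$ moves we stop at a word $\qqq$. For each $k\le n$, the number $m(\qqq)$ is an average of the numbers $m(\qqq\www)$, $|\www|=k$. The weights are $\gtrsim_n1$, and all the numbers are at least $(1-\delta)m(\qqq)$. So (3) holds with $m=m(\qqq)$ if $\delta$ is small in terms of $n$. Note that $|\qqq|-|\ppp|\lesssim_n1$.

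It remains to choose $\ppp$. By Proposition \ref{prop:cyl}(1), for a suitable $C$ the $C\Lambda$-Lipschitz function
\[
F(\sigma)=\inf_{x\in X_{\iii\uuu}}\bigl(t'(g(x))+C\Lambda|\sigma-t(x)|\bigr)
\]
satisfies $|t'\circ g-F\circ t|\lesssim\Lambda b(\iii)$ on $X_{\iii\uuu}$. Let $I$ be an interval of length $\approx a(\iii)$ covered by $\iii\uuu$, and let $\eps>0$. By the theorems of Rademacher and Arzel\`a--Ascoli, there is a subinterval $I_1$ with $|I_1|\gtrsim_\eps|I|$ on which $F$ is within $\eps\Lambda|I_1|$ of an affine function $\tau$. Lemma \ref{lem:cover}(2) gives an extension $\ppp$ of $\iii\uuu$ with $t(X_\ppp)\subset I_1$ and $a(\ppp)\approx|I_1|$. Now (2) holds if $\eps$ is small in terms of $n$ and $\iii$ is long enough.

Finally, $\diam t'(g(X_\qqq))\approx\Lambda a(\qqq)$ by Proposition \ref{prop:cyl}. Together with (2), this gives the size of the slope.
\end{proof}

\begin{proposition}\label{prop:identity}
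For uncountably many $\theta\in\Theta$ there are $\ell'\in\LL'$ and $c>0$, and for each word $\kkk$ there are an extension $\kkk^*$ by at most $K$ letters, an open interval $J_\kkk$, a clopen set $W_\kkk\subset X'$, and a point $x'_\kkk\in W_\kkk$, with the following properties.
\begin{enumerate}
\item For all $\psi\in C_c(J_\kkk)$,
\[
\int_{X_{\kkk^*}}\psi\circ\ell_\theta\dd\mu_\theta=c\int_{W_\kkk}\psi\circ\ell'\dd\mu'_{\ell'}.
\]
\item We have $|J_\kkk|\approx a(\kkk)$, $\diam W_\kkk\lesssim a(\kkk)$, $\ell'(x'_\kkk)\in J_\kkk$, and
\[
\mu_\theta\bigl(X_{\kkk^*}\cap\ell_\theta^{-1}(\tfrac12J_\kkk)\bigr)\gtrsim\mu_\theta(X_\kkk).
\]
\item There is a word $\lll_0$ such that, for each extension $\lll$ of $\lll_0$, there is a word all of whose extensions $\kkk$ satisfy $x'_\kkk\in X'_\lll$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\qqq_n,\Lambda_n,m_n,\tau_n$ be given by Lemma \ref{lem:zoom}. Fix $\vartheta\in\Theta$, and choose words $\www_n$ of length at most $n/2$ such that $\phi_{\www_n}(\Theta)$ shrinks to $\vartheta$. Apply Proposition \ref{prop:cyl} to $\qqq_n\www_n$. It gives words $\jjj_n$ and, along a subsequence, a fixed word $\uuu$. Put $\iii_n=\qqq_n\www_n\uuu$ and
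\[
g_n=(f'_{\jjj_n})^{-1}\circ g\circ f_{\iii_n}\colon X\to X'.
\]
Write $t\circ f_{\iii_n}=\lambda_n\ell_{\theta_n}+d_n$. Then $\theta_n\to\theta:=\phi_\uuu(\vartheta)$. Since $\Theta$ is uncountable and each $\phi_\uuu$ is injective, uncountably many $\theta$ arise in this way.

Define $\ell'_n\in\LL'$ by $t'\circ f'_{\jjj_n}=\tau_n\circ(\lambda_n\ell'_n+d_n)$. By Proposition \ref{prop:cyl}(2) and \eqref{eq:norm}, $\|\ell'_n\|\approx1$. Lemma \ref{lem:zoom} and \eqref{eq:cov} give
\begin{equation}\label{eq:limit}
\sup_X|\ell'_n\circ g_n-\ell_{\theta_n}|\to0,\qquad c_n\,\mu'_{\ell'_n}(g_n(X_\kkk))\to\mu_\theta(X_\kkk)
\end{equation}
for every $\kkk$. Here, with $\sigma_n$ the slope of $\tau_n$,
\[
c_n=\frac{|\sigma_n|^{2-s}\,|\det A'_{\jjj_n}|^{s-1}}{m_n\,|\det A_{\iii_n}|^{s-1}}\approx1.
\]
Pass to a subsequence along which $\ell'_n\to\ell'$ and $c_n\to c$.

Fix $\kkk$, apply Proposition \ref{prop:cyl} to $\iii_n\kkk$ for large $n$, and pull the result back by $f'_{\jjj_n}$. We get an extension $\kkk^*$, a clopen set $W_\kkk$ of diameter $\lesssim a(\kkk)$, and an interval $J_n$ of length $\approx a(\kkk)$ such that
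\begin{equation}\label{eq:link}
g_n(X_{\kkk^*})\cap(\ell'_n)^{-1}(J_n)=W_\kkk\cap(\ell'_n)^{-1}(J_n).
\end{equation}
We also get a cylinder $U_\kkk\subset W_\kkk$ with singular values $\approx a(\kkk)$ and $\approx b(\kkk)$, and with $\ell'_n(U_\kkk)\subset\frac13J_n$. For fixed $\kkk$ there are only finitely many possibilities for $\kkk^*$, $W_\kkk$, and $U_\kkk$. By a diagonal argument, we may assume that they do not depend on $n$ for large $n$, and that $J_n$ converges. Let $J_\kkk$ be the interior of the limit, and choose $x'_\kkk\in U_\kkk$.

Splitting $X_{\kkk^*}$ into small cylinders and using \eqref{eq:limit}, we see that
\[
\int_{X_{\kkk^*}}\psi\circ\ell_\theta\dd\mu_\theta=\lim_{n\to\infty}c_n\int_{g_n(X_{\kkk^*})}\psi\circ\ell'_n\dd\mu'_{\ell'_n}.
\]
Together with \eqref{eq:link}, this proves (1). Property (2) follows from (1), because $\mu'_{\ell'}(U_\kkk)\approx\mu_\theta(X_\kkk)$.

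For (3), let $X'_{\lll_0}=U_\varnothing$, which lies in $g_n(X)$ for large $n$. Let $\lll$ extend $\lll_0$. By Proposition \ref{prop:cyl} for $g^{-1}$ and by \eqref{eq:qs}, the set $g^{-1}(X'_{\jjj_n\lll})\subset X_{\iii_n}$ contains a cylinder of diameter $\gtrsim_\lll a(\iii_n)$. Hence there is a word $\ppp$ with $g_n(X_\ppp)\subset X'_\lll$ for infinitely many $n$. If $\kkk$ extends $\ppp$, then $x'_\kkk\in g_n(X_\kkk)$ for all large $n$. So $x'_\kkk\in X'_\lll$.
\end{proof}

\section{Affine rigidity}\label{sec:rigid}

In this section we prove Theorem \ref{thm:rigid}. Differentiating the identities of Proposition \ref{prop:identity} will give an affine map unless the projected measures are locally constant. We first exclude that possibility. If it occurred for many directions, then the moments of the measure along the fibers would be almost polynomial, and a single cylinder would project to an analytic density.

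\begin{lemma}\label{lem:rough}
There are only countably many $\theta\in\Theta$ for which $\rho_\theta$ is a positive multiple of Lebesgue measure on some open interval.
\end{lemma}

\begin{proof}
Otherwise, one rational interval $J$ works for an uncountable set of parameters. Let $\theta_0$ be a non-isolated point of this set. Put $\ell=\ell_{\theta_0}$ and $e(x)=y(E(x))/\ell(E(x))$, which is a bounded function. For $\psi\in C_c^\infty(J)$, the smooth function
\[
F(\theta)=\int\psi^{(1)}(\ell+\theta y)\,(1+\theta e)^{2-s}\dd\mu_\ell=\int\psi^{(1)}\dd\rho_{\theta_0+\theta}
\]
vanishes along a sequence of non-zero points tending to $0$. So all its derivatives vanish at $0$.

Let $\chi\in C_c^\infty(J)$ be orthogonal to the polynomials of degree at most $n$. Then its iterated primitives $\chi^{(-j)}$, $j\le n+1$, are supported in the convex hull of the support of $\chi$. Take $\psi=\chi^{(-k-1)}$ with $k\le n$. The equation $F^{(k)}(0)=0$ is then the case $Q(y)=y^k$ of
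\begin{equation}\label{eq:moment}
\sum_{j=0}^n\binom{2-s}{j}\int Q^{(j)}(y)\,e^j\,\chi^{(-j)}(\ell)\dd\mu_\ell=0.
\end{equation}
By linearity, \eqref{eq:moment} holds for all polynomials $Q$ of degree at most $n$.

Since $\rho_{\theta_0}(J)>0$, there is a cylinder $Z$ with $\ell(Z)\subset J$. Let $\nu=\ell_*(\mu_\ell|_Z)$, and let $\tau_0$ be the smallest point of its support. Let $S_1$ and $S_0$ be the sets of $y$-coordinates of the points of $Z$ and of $X\setminus Z$ on the line $\{\ell=\tau_0\}$. They are disjoint and compact. Choose $r>0$ such that their closed $2r$-neighborhoods $K_1,K_0\subset\mathbb C$ are disjoint. The complement of $K_0\cup K_1$ is connected. By the Bernstein--Walsh theorem \cite[Theorem 6.3.1]{Ransford}, there are $\varrho<1$ and polynomials $Q_n$ of degree at most $n$ with
\[
|Q_n-\mathbf 1_{K_1}|\le C\varrho^n\quad\text{on }K_0\cup K_1.
\]

Let $I\subset J$ be an open interval around $\tau_0$ with $|I|\sup|e|\le r/2$. Take it so short that, whenever $x\in X$ and $\ell(x)\in I$, the number $y(x)$ is within $r$ of $S_1$ if $x\in Z$ and within $r$ of $S_0$ otherwise. At such points, Cauchy's estimates give $|Q_n^{(j)}(y)|\le C\varrho^nj!\,r^{-j}$ for $j\ge1$. If $\chi$ as above is supported in $I$, then $|\chi^{(-j)}|\le|I|^j\|\chi\|_\infty/j!$. Since $|\binom{2-s}{j}|\le1$, the identity \eqref{eq:moment} with $Q=Q_n$ yields
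\[
\Bigl|\int\chi\dd\nu\Bigr|\le C'\varrho^n\|\chi\|_\infty.
\]
By the Hahn--Banach theorem, there is a polynomial $P_n$ of degree at most $n$ such that $\nu-P_n\dd\tau$ has total variation at most $C'\varrho^n$ on $I$. So $P_{n+1}-P_n$ is exponentially small in $L^1(I)$, and therefore uniformly on $I$. By Bernstein's lemma \cite[Theorem 5.5.7]{Ransford}, it is exponentially small on a complex neighborhood of $I$ as well. Thus $\nu$ has a real-analytic density on $I$. This density vanishes to the left of $\tau_0$, and hence on all of $I$. That contradicts the choice of $\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
For each of the uncountably many $\theta$ in Proposition \ref{prop:identity}, fix a tuple
\[
\bigl(\theta,\ell',c,(\kkk^*,W_\kkk,J_\kkk)_\kkk\bigr).
\]
Give the countable sets of words and of clopen sets the discrete topology, and describe intervals by their endpoints. The tuples then form an uncountable subset of a separable metrizable space. So one of them is the limit of a sequence of others, whose first entries we denote by $(\theta_n,\ell'_n,c_n)$. Write $\ell=\ell_\theta$. Along a subsequence, the normalized differences between $(\theta_n,\ell'_n,c_n)$ and $(\theta,\ell',c)$ converge to some $(\dot\theta,\dot\ell',\dot c)\ne0$. Here $\dot\ell'$ is an affine function. Put $\dot\ell=\dot\theta y$.

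Fix $\kkk$ and $\psi\in C_c^\infty(J_\kkk)$. For large $n$, Proposition \ref{prop:identity}(1) holds for the $n$th tuple with the same $\psi$, $\kkk^*$, and $W_\kkk$. Taking difference quotients gives
\begin{equation}\label{eq:diff}
\int_{X_{\kkk^*}}\bigl(\psi^{(1)}(\ell)\,\dot\ell+\psi(\ell)\,h\bigr)\dd\mu_\ell=c\int_{W_\kkk}\bigl(\psi^{(1)}(\ell')\,\dot\ell'+\psi(\ell')\,h'\bigr)\dd\mu'_{\ell'}.
\end{equation}
The functions $h$ and $h'$ are bounded and do not depend on $\kkk$ or $\psi$. If $\dot\ell=\dot\ell'=0$, then $h=0$ and $h'=\dot c/c$, so \eqref{eq:diff} forces $\dot c=0$. Therefore $\dot\ell$ and $\dot\ell'$ do not both vanish.

Choose $x_\kkk\in X_{\kkk^*}$ and put $u_\kkk=\dot\ell(x_\kkk)-\dot\ell'(x'_\kkk)$. The functions $\dot\ell$ and $\dot\ell'$ vary by $O(a(\kkk))$ on $X_{\kkk^*}$ and $W_\kkk$, respectively. Also, $\|\psi\|_\infty\lesssim a(\kkk)\|\psi^{(1)}\|_\infty$. Combining \eqref{eq:diff} with Proposition \ref{prop:identity}(1), applied to $\psi^{(1)}$, $|\psi^{(1)}|$, and $|\psi|$, we get
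\[
|u_\kkk|\,\Bigl|\int_{X_{\kkk^*}}\psi^{(1)}(\ell)\dd\mu_\ell\Bigr|\lesssim a(\kkk)\,\|\psi^{(1)}\|_\infty\,\mu_\ell(X_\kkk).
\]
We rescale by \eqref{eq:cov} and write $\vartheta_\kkk=\phi_{\kkk^*}(\theta)$. This gives an open interval $I_\kkk$ of length $\approx1$ with $\rho_{\vartheta_\kkk}(\frac12I_\kkk)\gtrsim1$ such that
\begin{equation}\label{eq:flux}
|u_\kkk|\,\Bigl|\int\psi^{(1)}\dd\rho_{\vartheta_\kkk}\Bigr|\lesssim a(\kkk)\,\|\psi^{(1)}\|_\infty\qquad\text{for all }\psi\in C_c^\infty(I_\kkk).
\end{equation}

Choose $\theta_*\in\Theta$ such that no $\phi_\uuu(\theta_*)$ lies in the countable set of Lemma \ref{lem:rough}. Choose words $\www_m$ such that $\phi_{\www_m}(\Theta)$ shrinks to $\theta_*$. Fix $x\in X$, and let $\kkk_m$ be its prefix of length $m$ followed by $\www_m$. We claim that $u_{\kkk_m}\to0$. If not, pass to a subsequence along which $|u_{\kkk_m}|$ is bounded below, $\kkk_m^*=\kkk_m\uuu$ for a fixed $\uuu$, and $I_{\kkk_m}$ converges. The measure $\rho_\vartheta$ depends weakly continuously on $\vartheta$. So \eqref{eq:flux} shows that $\rho_{\phi_\uuu(\theta_*)}$ is a positive multiple of Lebesgue measure on the limit interval. This contradicts the choice of $\theta_*$.

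By Proposition \ref{prop:identity}(2), we also have $\ell(x_{\kkk_m})-\ell'(x'_{\kkk_m})\to0$. Put $\Phi=(\ell,\dot\ell)$ and $\Phi'=(\ell',\dot\ell')$. Since $x_{\kkk_m}\to x$, we have shown that
\begin{equation}\label{eq:conv}
\Phi'(x'_{\kkk_m})\to\Phi(x).
\end{equation}
In particular, $\Phi(X)\subset\Phi'(X')$.

Suppose that $\Phi'$ is not invertible, so that $\dot\ell'=p\ell'+q$ for some $p,q\in\R$. Then $\dot\theta y=p\ell+q$ on $X$. As $X$ is not contained in a line, $\dot\theta=p=q=0$, and we have excluded this. So $\Phi'$ is invertible. If $\dot\theta=0$, then $\Phi(X)=\ell(X)\times\{0\}$ contains a segment, and so does $X'$. This is impossible for a Cantor set. So $\Phi$ is invertible too.

The affine map $M=(\Phi')^{-1}\circ\Phi$ satisfies $M(X)\subset X'$. By \eqref{eq:conv} and Proposition \ref{prop:identity}(3), $M(X)$ meets every cylinder contained in $X'_{\lll_0}$. Being compact, it contains $X'_{\lll_0}$.
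\end{proof}

\section{Projections of backward separated sets}\label{sec:solid}

In this section we prove Theorem \ref{thm:solid}. We show that the Littlewood--Paley pieces of $\rho_\theta$ grow at a strictly slower rate than its local averages. If they did not, there would be many cylinders along which almost no cancellation occurs. Lemma \ref{lem:cross} shows that cancellation cannot fail on two lines that cross at an angle of about one wavelength. Backward separation produces such pairs of lines.

Fix an even Schwartz function $\kappa$ whose Fourier transform is supported in $\{\frac12\le|\xi|\le2\}$ and satisfies $\sum_{k\in\mathbb Z}\hat\kappa(2^k\xi)=1$ for $\xi\ne0$. Let $\omega(\tau)=(1+|\tau|)^{-4}$, $\|F\|_\omega=\|F\omega\|_{L^2}$, and $T_uF=F(\cdot+u)$. Convolution with a Schwartz function is bounded in this Hilbert norm. Hence, if $F$ has spectrum in the above band and $u,\tilde u$ are bounded, then
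\begin{equation}\label{eq:band}
|F(0)|\lesssim\|F\|_\omega\approx\|T_uF\|_\omega,\qquad\|T_uF-T_{\tilde u}F\|_\omega\lesssim|u-\tilde u|\,\|F\|_\omega.
\end{equation}
Moreover, if $0<u_0\le|u|\le1$ and $c\approx1$, then
\begin{equation}\label{eq:shift}
\|T_uF-cF\|_\omega\gtrsim_{u_0}\|F\|_\omega,
\end{equation}
because the multiplier $e^{iu\xi}-c$ has modulus at least $|\sin u\xi|$.

For $L\in\LL$ put $L_\vvv=L\circ f_\vvv$ and $d_\vvv=|\det A_\vvv|^{s-1}$, and define
\[
G_L(\tau)=\int\kappa(L+\tau)\dd\mu_L,\qquad \mathcal M(L)=\int\omega(L)\dd\mu_L.
\]
By \eqref{eq:cov}, $G_L=\sum_id_iG_{L_i}$ and $\mathcal M(L)=\sum_id_i\mathcal M(L_i)$. Also, $\|G_L\|_\omega\lesssim\mathcal M(L)$. Let $\alpha$ be the infimum of the exponents $\alpha_1$ for which
\[
\mu_L(L^{-1}[-1,1])\lesssim_{\alpha_1}\|L\|^{\alpha_1}\qquad\text{for all $L\in\LL$ with }\|L\|\ge1.
\]
Since $\mu_L(X)\approx\|L\|^{2-s}$, we have $1-s\le\alpha\le2-s$. In particular, $d_\vvv a(\vvv)^\alpha\le b(\vvv)^{s-1}$. Adding constants to $L$ shows that the same bound holds for every unit interval.

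Given $\eps_0>0$, define
\[
\Psi(L)=\sup\sum_{\vvv}e^{-\eps_0|\vvv|}d_\vvv\|G_{L_\vvv}\|_\omega,
\]
where the supremum is over all finite partitions of $X$ into cylinders $X_\vvv$. Then
\[
\Psi(L)=\max\Bigl\{\|G_L\|_\omega,\;e^{-\eps_0}\sum_id_i\Psi(L_i)\Bigr\}\le\sum_id_i\Psi(L_i),\qquad\Psi(L)\lesssim\mathcal M(L).
\]
We call $L$ \emph{coherent} if $\Psi(L)=\|G_L\|_\omega$. If $\Psi(L)>0$, let $\PP_L$ be the law of the random infinite word in which a prefix $\uuu$ is followed by $i$ with probability proportional to $d_i\Psi(L_{\uuu i})$. Let $n(\uuu)$ be the number of proper prefixes $\ppp$ of $\uuu$ for which $L_\ppp$ is not coherent. Telescoping gives
\begin{equation}\label{eq:prob}
e^{-\eps_0|\uuu|}\,\frac{d_\uuu\Psi(L_\uuu)}{\Psi(L)}\le\PP_L(\uuu)\le e^{-\eps_0n(\uuu)}\,\frac{d_\uuu\Psi(L_\uuu)}{\Psi(L)}.
\end{equation}
Given further parameters $\delta>0$, $m\in\mathbb N$, and $R>1$, we call $L$ \emph{good} if it is coherent and
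\[
R^{3\delta}\le\|L\|\le R,\qquad\Psi(L)\ge R^{-\delta}\|L\|^\alpha,\qquad\max_{|\vvv|=m}\PP_L(\vvv)<1-e^{-m}.
\]

\begin{lemma}\label{lem:cross}
Fix $\delta$, $m$, and $C\ge1$. If $\eps_0$ is small enough and $R$ is large enough, then there are no good functionals $L$ and $\tilde L=(1+\eps)L+\gamma y+c$ with
\[
|\eps|\le CR^{-3\delta},\qquad C^{-1}\le|\gamma|\le1/\diam y(X),\qquad|c|\le C.
\]
\end{lemma}

\begin{proof}
Suppose that there are. We choose $n\ge m$ large, then $\eps_0$ small, and then $R$ large. We write $o(1)$ for quantities that these choices make arbitrarily small. Put $G=G_L$ and $G_\vvv=d_\vvv G_{L_\vvv}$, and define $\tilde G$ and $\tilde G_\vvv$ in the same way from $\tilde L$. Let $h=\gamma y+c$, and let $h_\vvv$ be its value at a chosen point of $X_\vvv$. Coherence gives
\begin{equation}\label{eq:coh}
\sum_{|\vvv|=k}\|G_\vvv\|_\omega\le e^{\eps_0k}\|G\|_\omega
\end{equation}
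for all $k$, and likewise for $\tilde G$.

We first show that
\begin{equation}\label{eq:transl}
\sum_{|\vvv|=n}\|\tilde G_\vvv-T_{h_\vvv}G_\vvv\|_\omega=o(1)\|G\|_\omega.
\end{equation}
The density of $\mu_{\tilde L}$ with respect to $\mu_L$ is $1+O(R^{-3\delta})$. So replacing each $\tilde G_\vvv$ by $F_\vvv=\int_{X_\vvv}\kappa(L+h+\cdot)\dd\mu_L$ costs in total
\[
\lesssim R^{-3\delta}\int(1+|L|)\,\omega(L)\dd\mu_L\lesssim_\delta R^{-2\delta}\|L\|^\alpha\le R^{-\delta}\|G\|_\omega.
\]
Next, $F_\vvv$ is the limit of $\sum_{|\www|=k}T_{h_{\vvv\www}}G_{\vvv\www}$ as $k\to\infty$. Telescoping in $k$ and using \eqref{eq:band} and \eqref{eq:coh}, we get
\[
\sum_{|\vvv|=n}\|F_\vvv-T_{h_\vvv}G_\vvv\|_\omega\lesssim\sum_{k\ge n}\bigl(\max_i\|A_i\|\bigr)^ke^{\eps_0(k+1)}\|G\|_\omega.
\]
This proves \eqref{eq:transl}. It also shows that $\|\tilde G\|_\omega\lesssim\|G\|_\omega$.

If vectors $V_j$ in a Hilbert space have sum $V\ne0$, and $S=\sum_j\|V_j\|$, then the Cauchy--Schwarz inequality gives
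\[
\sum_j\Bigl\|V_j-\frac{\|V_j\|}{\|V\|}V\Bigr\|\le\sqrt{2S(S-\|V\|)}.
\]
Apply this to the $G_\vvv$ and to the $\tilde G_\vvv$, using \eqref{eq:coh}. Put $q_\vvv=\|G_\vvv\|_\omega/\|G\|_\omega$ and define $\tilde q_\vvv$ in the same way. Together with \eqref{eq:transl}, we obtain
\begin{equation}\label{eq:parallel}
\sum_{|\vvv|=n}\|q_\vvv T_{h_\vvv}G-\tilde q_\vvv\tilde G\|_\omega=o(1)\|G\|_\omega.
\end{equation}

By \eqref{eq:prob}, $\PP_L(\vvv)\ge e^{-\eps_0n}q_\vvv$. Since $\sum_\vvv q_\vvv\ge1$, it follows that $\sum_\vvv|q_\vvv-\PP_L(\vvv)|=o(1)$. The cylinders $X_\vvv$ at distance more than $a(\vvv)$ from the line $\{L=0\}$ have total $q$-weight
\[
\lesssim_{n,\delta}\|L\|^{\alpha-3}R^\delta/\|G\|_\omega=o(1).
\]
Discard these. By \eqref{eq:parallel} and Markov's inequality, we may discard further words of total weight $o(1)$ so that, for the remaining $\vvv$, the function $T_{h_\vvv}G$ is within $o(1)\|G\|_\omega$ of a non-negative multiple of $\tilde G$.

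Since $L$ is good, two of the remaining words, $\vvv$ and $\www$, differ in their first $m$ letters. Their cylinders are at distance $\gtrsim_m1$ from each other and within $o(1)$ of the line $\{L=0\}$, which is uniformly transverse to $\ker y$. Hence $1\lesssim_{m,C}|h_\vvv-h_\www|\le1$. On the other hand, $\|T_{h_\vvv}G-c_1T_{h_\www}G\|_\omega=o(1)\|G\|_\omega$ for some $c_1\approx1$. This contradicts \eqref{eq:shift}.
\end{proof}

\begin{lemma}\label{lem:many}
Let $\delta>0$ be small, let $m$ be large in terms of $\delta$, and let $\eps_0>0$. Suppose that $L\in\LL$ runs through a sequence with $R=\|L\|\to\infty$ and $\|G_L\|_\omega\ge R^{\alpha-o(1)}$. Then there are at least $R^{s-1-o(1)}$ words $\kkk$ such that
\begin{enumerate}
\item $\|L_\kkk\|\approx1$, and $|L_\kkk|\le R^\delta$ on $X$,
\item $L_\uuu$ is good for all but $O(\delta\log R)$ prefixes $\uuu$ of $\kkk$.
\end{enumerate}
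The implicit constants do not depend on $\delta$, $m$, or $\eps_0$.
\end{lemma}

\begin{proof}
Call a word $\uuu$ \emph{central} if $|L_\uuu|\le(1+\diam X)\|L_\uuu\|$ on $X$. For every functional in $\LL$ and every $\eps>0$,
\begin{equation}\label{eq:central}
\sum_{|\uuu|=n,\ \uuu\text{ central}}d_\uuu a(\uuu)^\alpha\lesssim_\eps e^{\eps n}.
\end{equation}
To see this, divide the words into $O(n)$ classes with $a(\uuu)\approx1/r$. For one class, rescale the functional to have norm $r$. It is then bounded on the cylinders of the class, whose measures are $\approx d_\uuu$. So \eqref{eq:central} follows from the definition of $\alpha$.

Sample a word from $\PP_L$, and let $\kkk$ be its first prefix with $\|L_\kkk\|\le1$. Then $|\kkk|\approx\log R$ and $a(\kkk)\approx1/R$. By \eqref{eq:prob}, each possible $\kkk$ has probability at most
\[
d_\kkk R^{-\alpha+o(1)}\le b(\kkk)^{s-1}R^{o(1)}\le R^{1-s+o(1)}.
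\]
It therefore suffices to show that (1) and (2) hold with probability tending to one.

We have $\sum_\kkk d_\kkk\mathcal M(L_\kkk)=\mathcal M(L)\le R^{\alpha+o(1)}$. The words that violate (1) contribute at most $R^{\alpha-3\delta+o(1)}$ to this sum. By \eqref{eq:prob}, with probability tending to one, (1) holds and $n(\kkk)\le\delta\log R$. When (1) holds, every prefix $\uuu$ with $\|L_\uuu\|\ge R^{3\delta}$ is central, and only $O(\delta\log R)$ prefixes have smaller norm. By \eqref{eq:prob} and \eqref{eq:central}, the probability that some central prefix has $\Psi(L_\uuu)<R^{-\delta}\|L_\uuu\|^\alpha$ is at most $R^{-\delta+o(1)}$. We discard this event too.

It remains to count the \emph{narrow} prefixes $\uuu$, meaning those with $\PP_{L_\uuu}(\vvv)\ge1-e^{-m}$ for some $\vvv$ of length $m$. If $\vvv$ is the block of $m$ letters that follows $\uuu$, put
\[
Y_\uuu=\frac{d_\vvv\,(\|L_{\uuu\vvv}\|/\|L_\uuu\|)^\alpha}{\PP_{L_\uuu}(\vvv)}\,\mathbf 1_{\{\uuu\vvv\text{ is central}\}}.
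\]
For large $m$, \eqref{eq:central} gives $\mathbb E(Y_\uuu\mid\uuu)\le e^{2\delta m}$, and so $\mathbb E(\sqrt{Y_\uuu}\mid\uuu)\le e^{\delta m}$. If $\uuu$ is narrow, we treat the likely block separately and apply the Cauchy--Schwarz inequality to the others. This gives
\[
\mathbb E(\sqrt{Y_\uuu}\mid\uuu)\lesssim\max_{|\vvv|=m}b(\vvv)^{(s-1)/2}+e^{-m/2}e^{\delta m}.
\]
For large $m$, the left-hand side is therefore at most $e^{-cm}$, where $c>0$ depends only on the system.

Fix a residue class modulo $m$ for the length of $\uuu$. The products over consecutive blocks of
\[
\sqrt{Y_\uuu}\,\exp\bigl(-\delta m+cm\mathbf 1_{\{\uuu\text{ is narrow}\}}\bigr)
\]
form a non-negative supermartingale. With probability tending to one, it never exceeds $R^\delta$. Take the product from the first prefix $\uuu_0$ in the class to the last prefix $\uuu_1$ in the class with $\|L_{\uuu_1}\|\ge R^{3\delta}$. On the events retained above, \eqref{eq:prob} gives
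\[
\prod Y_\uuu\ge\frac{\Psi(L_{\uuu_0})\,\|L_{\uuu_0}\|^{-\alpha}}{\Psi(L_{\uuu_1})\,\|L_{\uuu_1}\|^{-\alpha}}\ge R^{-\delta-o(1)}.
\]
So the number of narrow prefixes in this range is $\lesssim\delta m^{-1}\log R$. Summing over the $m$ residue classes proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solid}]
We claim that there is $\sigma>0$ such that
\begin{equation}\label{eq:gain}
\|G_L\|_\omega\lesssim\|L\|^{\alpha-\sigma}\qquad\text{for all $L\in\LL$ with }\|L\|\ge1.
\end{equation}
If not, Lemma \ref{lem:many} applies. Choose $\delta$ small, then $m$, and then $\eps_0$ as in Lemma \ref{lem:cross}. Write $L_\kkk=r_\kkk\ell_{\theta_\kkk}+c_\kkk$. Divide the words of Lemma \ref{lem:many} into classes according to
\begin{itemize}
\item their length,
\item the set $P$ of lengths of prefixes that are not good,
\item the value of $r_\kkk$ to within $R^{-3\delta}$ and the value of $c_\kkk$ to within $1$.
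\end{itemize}
There are $R^{O(\delta\log(1/\delta))}$ classes.

Let $\kkk\ne\tilde\kkk$ be in the same class, with longest common suffix $\vvv$. Let $c_0>0$ be a small constant. If $|\vvv|$ exceeds a constant, write $\vvv=\vvv_1\vvv_2$, where $\vvv_1$ is the shortest prefix with $b(\vvv_1)/a(\vvv_1)\le c_0a(\vvv_2)$. Then
\begin{equation}\label{eq:split}
b(\vvv_1)/a(\vvv_1)\approx c_0a(\vvv_2).
\end{equation}
Write $\kkk=\uuu\vvv_2$ and $\tilde\kkk=\tilde\uuu\vvv_2$, and let $L_\uuu=r\ell_\theta+c$ and $L_{\tilde\uuu}=\tilde r\ell_{\tilde\theta}+\tilde c$. We show that $|\uuu|\in P$.

Suppose not, so that both functionals are good. We have $|r|\approx|\tilde r|\approx1/a(\vvv_2)$. The letters preceding $\vvv$ in the two words differ, so backward separation and \eqref{eq:phi} give
\[
|\theta-\tilde\theta|\approx b(\vvv_1)/a(\vvv_1)\approx c_0/|r|.
\]
Since $r_\kkk=r\lambda_{\vvv_2}(\theta)$ and $r_{\tilde\kkk}=\tilde r\lambda_{\vvv_2}(\tilde\theta)$, the number $\eps=\tilde r/r-1$ satisfies $|\eps|\lesssim R^{-3\delta}+1/|r|\lesssim R^{-3\delta}$. Thus
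\[
L_{\tilde\uuu}=(1+\eps)L_\uuu+\gamma y+c_1,\qquad|\gamma|=|\tilde r|\,|\tilde\theta-\theta|\approx c_0.
\]
On $X_{\vvv_2}$ the two functionals differ by $O(1)$, and $|L_\uuu|\le R^\delta$ there. So $|c_1|\lesssim1$. For small $c_0$ this contradicts Lemma \ref{lem:cross}. Hence $|\uuu|\in P$.

Arrange the words of one class in a tree by reading them from right to left. For a given word and a given suffix $\vvv_2$, domination allows only boundedly many $\vvv_1$ to satisfy \eqref{eq:split}. So each word passes through $O(1+\#P)=O(\delta\log R)$ branching vertices, and the class has at most $R^{O(\delta)}$ words. The total number of words is therefore $R^{O(\delta\log(1/\delta))}$. For small $\delta$ this contradicts Lemma \ref{lem:many}, since $s>1$. We have proved \eqref{eq:gain}.

Let $\kappa_R=R\kappa(R\,\cdot)$. If $L=R(\ell_\theta-\tau)$, then $G_L(0)=R^{1-s}(\kappa_R*\rho_\theta)(\tau)$. By \eqref{eq:gain} and \eqref{eq:band},
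\begin{equation}\label{eq:LP}
\|\kappa_R*\rho_\theta\|_\infty\lesssim R^{\alpha+s-1-\sigma}\qquad\text{for all $\theta\in\Theta$ and }R\ge1.
\end{equation}
Suppose that $\alpha>1-s$. Decrease $\sigma$ so that the exponent in \eqref{eq:LP} is positive. Sum \eqref{eq:LP} over the dyadic frequencies up to $R$, and test against a non-negative band-limited bump function. This shows that every interval of length $1/R$ has $\rho_\theta$-measure $\lesssim R^{\alpha+s-2-\sigma}$. Equivalently, $\mu_L(L^{-1}[-1,1])\lesssim\|L\|^{\alpha-\sigma}$, which contradicts the definition of $\alpha$.

Therefore $\alpha=1-s$, and \eqref{eq:LP} says that $\rho_\theta$ has a H\"older continuous density. This density is non-zero and supported on $\ell_\theta(X)$, so $\ell_\theta(X)$ has non-empty interior.
\end{proof}

\end{document}
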